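\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mix}{\diamond}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Regular Polyhedra with a Square-Free or\\ Prime Squared Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the abstract regular polyhedra whose number of vertices is square-free, extending the classification of Cunningham and Mixer for a prime and for twice a prime. We also complete the classification for the square of a prime. From these results we determine all integers $v\geq 3$ such that every regular polyhedron with $v$ vertices is flat: they are the square-free integers in which no prime factor is congruent to $\pm1$ modulo another. These are also exactly the $v\geq3$ that admit no vertex-faithful regular polyhedron, and exactly those that admit only finitely many regular polyhedra.
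\end{abstract}

\section{Introduction}

The prime factorization of the number of vertices of a regular map strongly restricts its automorphism group. Du, Kwak and Nedela~\cite{DKN} classified the orientably regular embeddings of simple graphs whose order is a product of two primes, and the non-orientable embeddings of such graphs were found in~\cite{DK,WD}. For more general orders there are structure theorems. Du, Tian and Li~\cite{DTL} studied solvability and normal Sylow subgroups when the number of vertices is a prime power, and Li and Tian~\cite{LT} obtained similar results when it is odd. Jones and Ma\v{c}aj~\cite{JM} classified the regular maps whose groups act faithfully and primitively on the vertices.

An abstract regular polyhedron may have multiple edges, but its group must satisfy an intersection condition, so the corresponding problem for polyhedra is a different one. Cunningham and Mixer~\cite{CM} classified the regular polyhedra with $b$ or $2b$ vertices, where $b$ is prime. In particular, they showed that for $b\geq5$ there are just two with $b$ vertices, both flat. For $b^2$ vertices they found the flat polyhedra and the two smallest non-flat ones, and left the full classification open.

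Here we classify the regular polyhedra with $v$ vertices for every square-free $v$ (Theorem~\ref{thm:main}) and for $v=b^2$ (Theorem~\ref{thm:square}). We make no assumption on the number of prime factors, on orientability, on solvability, or on multiple edges. In the square-free case, the group of each polyhedron is, in a unique way, a mix of three dihedral groups, an affine group, and a ``seed'' from an explicit list. Most seeds are $2$-groups or come from $\PSL_2(b)$ and $\PGL_2(b)$, but $S_7$ and the Janko group $J_1$ also occur.

We then find the exact range of the phenomenon that Cunningham and Mixer discovered for primes. For an arbitrary integer $v\geq3$, all regular polyhedra with $v$ vertices are flat if and only if $v$ is square-free and no prime factor of $v$ is $\pm1$ modulo another (Theorem~\ref{thm:flat}).

Section~\ref{sec:def} collects background, and Section~\ref{sec:blocks} constructs the groups that we will mix. Sections~\ref{sec:squarefree} and~\ref{sec:square} contain the two classifications, and Section~\ref{sec:flat} applies them to arbitrary $v$.

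\section{Definitions and Background}\label{sec:def}

\subsection{Polyhedra and marked groups}

We follow~\cite{ARP} for abstract polyhedra. A \emph{marked group} is a group $G$ with a generating triple $(\rho_0,\rho_1,\rho_2)$ such that $\rho_0^2=\rho_1^2=\rho_2^2=(\rho_0\rho_2)^2=1$. The generators may be trivial or may coincide, and isomorphisms of marked groups must preserve the triple. We write
\[ \s_1=\rho_0\rho_1,\qquad \s_2=\rho_1\rho_2,\qquad H=\gen{\rho_1,\rho_2}. \]
Let $p=p(G)$ and $q=q(G)$ be the orders of $\s_1$ and $\s_2$, and let $v=v(G)=[G:H]$. When $p$ is even we put $w=\s_1^{p/2}$, and when $q$ is even we put $z=\s_2^{q/2}$. Each generator inverts $\gen{\s_1}\cap\gen{\s_2}$, so this subgroup is normal.

We call $G$ \emph{proper} if $\rho_0$, $\rho_1$, $\rho_2$ and $\rho_0\rho_2$ are all non-trivial; then $|G|=2qv$. We call $G$ \emph{polyhedral} if it is proper, $p,q\geq2$, and
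\[ \gen{\s_1}\cap H=1. \]
This is the intersection condition in rank $3$, so polyhedral groups correspond bijectively to regular polyhedra~\cite[Sec.~2E]{ARP}. The polyhedron has type $\{p,q\}$ and $v\geq p$ vertices. It is \emph{flat} if $p=v$, and \emph{vertex-faithful} if $G$ acts faithfully on the vertices, which are the cosets of $H$.

\begin{proposition}[{\cite[Props.~2.5 and 3.1]{CM}}]\label{prop:CM}
If $G$ is polyhedral and non-flat with $v$ finite, then the kernel $N$ of its action on the vertices lies in $\gen{\s_2}$, and $G/N$ is polyhedral, non-flat and vertex-faithful with $v$ vertices. Every vertex-faithful regular polyhedron has $q\leq v$.
\end{proposition}

Polyhedra with finitely many vertices can be infinite, but these are controlled by their finite quotients.

\begin{lemma}\label{lem:infinite}
Let $G$ be an infinite polyhedral group with $v$ finite. There is a $j\geq2$ such that, for every $i\geq1$, the subgroup $N=\gen{\s_2^{ij}}$ is normal and $G/N$ is polyhedral of type $\{p,ij\}$ with $v$ vertices.
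\end{lemma}

\begin{proof}
The infinite cyclic group $\gen{\s_2}$ has finite index, so its core contains some $\s_2^j$ with $j\geq2$. Since $N\leq H$, we have $\gen{\s_1}N\cap H=N$, and the claims follow.
\end{proof}

From now on, groups are finite unless we say otherwise.

\subsection{Covers and mixes}

A marked group $G$ \emph{covers} $G_1$ if some epimorphism $G\to G_1$ preserves the triple; then $v(G_1)$ divides $v(G)$. If $G_1$ is polyhedral and either $p(G)=p(G_1)$ or $q(G)=q(G_1)$, then $G$ is polyhedral. This is the \emph{quotient criterion}~\cite[Thm.~2E17]{ARP}, and it allows $G$ to be infinite.

The \emph{mix} $G_1\mix G_2$ is the subgroup of $G_1\times G_2$ generated by the three pairs $(\rho_i,\rho_i)$; see~\cite[Sec.~7A]{ARP}, or~\cite{Wilson}, where it is called the parallel product. A relation holds in a mix if and only if it holds in each factor. If some normal subgroups of $G$ intersect trivially, then $G$ is the mix of the corresponding quotients.

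A triple of signs $\chi$ is a \emph{character of $G$} if sending each $\rho_i$ to the corresponding sign defines a homomorphism $G\to\{\pm1\}$. We also regard $\chi$ as a marked group of order at most $2$. Three triples will be important:
\[ \alpha=(-,-,+),\qquad \beta=(-,-,-),\qquad \gamma=(+,-,-). \]

\subsection{Results on finite groups}

The letters $b$ and $c$ denote primes, and $O(G)$ is the largest normal subgroup of odd order in $G$. The four-group counts as dihedral. We use the Odd Order Theorem, basic properties of coprime action and the generalized Fitting subgroup, data on small simple groups from~\cite{Atlas}, and the following facts.
\begin{itemize}
\item[(F1)] If $b$ is odd and $G$ has a non-abelian metacyclic Sylow $b$-subgroup, then $G$ has a normal subgroup of index $b$ \cite[IV.8.6]{Huppert}.
\item[(F2)] An abelian Sylow subgroup of $G$ meets $Z(G)\cap G'$ trivially \cite[IV.2.2]{Huppert}.
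\item[(F3)] If $G$ is solvable and $O_{b'}(G)=1$, then $O_b(G)$ contains its centralizer \cite[Thm.~6.3.2]{Gor}.
\item[(F4)] An abelian $b$-group on which a $b'$-group acts indecomposably is homocyclic \cite[Thm.~5.2.2]{Gor}.
\end{itemize}

\begin{theorem}[Gorenstein and Harada~\cite{GH}]\label{thm:GH}
A non-abelian simple group in which every $2$-subgroup is generated by at most four elements is either of Lie type in odd characteristic, or one of $\PSL_2(8)$, $\PSL_2(16)$, $\PSL_3(4)$, $\mathrm{PSU}_3(4)$, $\mathrm{Sz}(8)$, $A_7,\dots,A_{11}$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $J_1$, $J_2$, $J_3$, $\mathrm{McL}$, $\mathrm{Ly}$.
\end{theorem}

\section{Some families of marked groups}\label{sec:blocks}

\subsection{Dihedral and affine groups}

In a marked dihedral group of order $2n$, with $n\geq3$ odd, the subgroup $\gen{\rho_0,\rho_2}$ has order $2$. So there are exactly three markings:
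\[ D^\alpha_n\ \ (\rho_2=1),\qquad D^\beta_n\ \ (\rho_0=\rho_2),\qquad D^\gamma_n\ \ (\rho_0=1). \]
Their pairs $(p,q)$ are $(n,2)$, $(n,n)$ and $(2,n)$, and $D^\chi_n$ acts on its rotation subgroup $\Z_n$ through $\chi$. We let $D^\chi_1$ be the trivial group. Note that $D_m^\chi\mix D_n^\chi=D^\chi_{\lcm(m,n)}$.

\begin{lemma}\label{lem:dihmix}
Let $\chi\in\{\alpha,\beta,\gamma\}$ be a character of $G$, and let $n$ be odd. The kernel of $G\mix D^\chi_n\to G$ is the subgroup of index $d$ in $\Z_n$, where $d$ is the largest divisor of $n$ such that $G$ covers $D^\chi_d$.
\end{lemma}

\begin{proof}
The kernel lies in $\Z_n$ because $\chi$ is a character of $G$. For a divisor $d$ of $n$, it lies in the subgroup of index $d$ exactly when $G$ covers $D^\chi_d$.
\end{proof}

Let $K_0$ be the four-group marked so that $\rho_0=\rho_1$. For $s\geq1$, let $K_s$ be the dihedral group $\gen{\rho_0,\rho_1}$ of order $2^{s+1}$, with $\rho_2=\s_1^{2^{s-1}}$. Every $K_s$ has $(p,q)=(2^s,2)$, has the character $\alpha$, and satisfies $\gen{\s_1}\cap\gen{\s_2}=1$.

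For $b$ odd and $t\in\F_b$, let $\omega_b(t)$ be the order of a non-scalar matrix of trace $t$ in $\SL_2(b)$. Then $\omega_b(2)=b$ and $\omega_b(-2)=2b$. The values at the other $t$ are exactly the integers greater than $2$ that divide $b-1$ or $b+1$.

For $t\neq\pm2$, let $T(b,t)$ be the group of affine maps of $\F_b^2$, composed from right to left, generated by
\begin{equation}\label{eq:T}
\rho_0(x,y)=(y,x),\qquad \rho_1(x,y)=(1-x+ty,\,y),\qquad \rho_2(x,y)=(-x,-y).
\end{equation}
Since $t\neq\pm2$, the linear parts have no common eigenvector. The element $\s_2^2$ is translation by $(2,0)$, so $q=2b$ and the translations form a minimal normal subgroup $\F_b^2$. The linear part of $\s_1$ has determinant $1$ and trace $t\neq2$, so $\s_1$ has a fixed point and $p=\omega_b(t)$. Write $\omega_b(t)=2^s\omega'$ with $\omega'$ odd. The matrix $-I$ is a power of the linear part of $\s_1$ exactly when $s\geq1$, and it follows that
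\begin{equation}\label{eq:linear}
T(b,t)/\F_b^2= K_s\mix D^\alpha_{\omega'}.
\end{equation}

Now let $k$ be odd and square-free, and let $t\in\Z_k$ be such that $t^2-4$ is a unit. We let $T(k,t)$ be the mix of the groups $T(b,t)$ over the primes $b$ dividing $k$. It is trivial when $k=1$.

\subsection{Seeds}

A \emph{seed} is a marked group $X$ of one of the following four kinds.
\begin{itemize}
\item[(S1)] One of $K_0$, $K_1$, $K_2$, or the group $[2,q]=\gen{\rho_0}\times H$ of order $4q$, where $q=2^j$ and $j\geq0$.
\item[(S2)] A group $Y$ isomorphic to $\PSL_2(b)$ with $b\geq5$, to $\PGL_2(b)$ with $b\geq3$, to $S_7$, or to $J_1$, with any marking for which $v(Y)$ is square-free.
\item[(S3)] A mix $Y\mix\chi\cong Y\times\Z_2$, where $Y$ is a group $\PSL_2(b)$ or $\PGL_2(b)$ from (S2) and the triple $\chi$ is not a character of $Y$. We require either that $v(Y)$ is odd, or that $\chi(\s_2)^{q(Y)}=-1$ and $\chi(\s_1)^{p(Y)}=1$.
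\item[(S4)] A group $\SL_2(b)\rtimes U$ obtained as follows. Take $Y=\PGL_2(b)$ from (S2) with $v(Y)$ odd, and let its subgroup $U=\gen{\rho_0,\rho_2}$ act on $\SL_2(b)$ by conjugation. Choose $u\in\{\rho_0,\rho_0\rho_2\}$ and $g\in\SL_2(b)$ such that $g$ maps to $\rho_1u$ in $Y$. The marking is $(\rho_0,gu,\rho_2)$, and we require that $-I\notin\gen{\s_1}$.
\end{itemize}

The markings of $\PSL_2(b)$ and $\PGL_2(b)$ are given explicitly in~\cite{CPS}, and we do not list them again. The groups $S_7$ and $J_1$ contribute finitely many seeds, and both occur. For $S_7$, the triple
\[ \rho_0=(4\,5),\qquad \rho_1=(1\,2)(3\,4)(5\,6),\qquad \rho_2=(2\,3)(6\,7) \]
has $q=12$ and $v=210$. In $J_1$, a dihedral subgroup $H$ of order $20$ lies in just two maximal subgroups, the centralizer of its center and the normalizer of its subgroup of order $5$. These contain at most $7$ and $11$ of the $31$ involutions that commute with $\rho_2$. Any remaining one serves as $\rho_0$, and then $v=8778=2\cdot3\cdot7\cdot11\cdot19$.

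We put $\eps(X)=3$ if the seed $X$ is built from $Y=\PGL_2(3)\cong S_4$, and $\eps(X)=1$ otherwise.

\begin{lemma}\label{lem:seeds}
Let $X$ be a seed.
\begin{enumerate}
\item $X$ is a proper marked group, $O(X)=1$, and $\gen{\s_1}\cap\gen{\s_2}=1$.
\item $v(X)$ is square-free. If it is odd, then $X$ is $K_0$, $K_1$, $\PSL_2(b)$ or $\PGL_2(b)$.
\item If $p(X)$ and $q(X)$ are even, then $w=z\rho_1$ in $X$ if and only if $X$ is $K_1$ or $K_2$.
\item If $\eps(X)=1$, then $X$ has no chief factor of odd order. If $\eps(X)=3$, then $Y$ is the group of the hemi-octahedron, $X$ covers $D^\alpha_3$, and $X$ has only one chief factor of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
For (S1) the claims are immediate. A group $Y$ in (S2) is not generated by two involutions, so it is proper. It has no non-trivial cyclic normal subgroup, so $\gen{\s_1}\cap\gen{\s_2}=1$. The Sylow $2$-subgroups of $S_7$ and $J_1$ are not dihedral, so $v$ is even for these two groups.

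In a mix $Y\mix\chi\cong Y\times\Z_2$, the factor $\Z_2$ lies in $\gen{\s_1}$ exactly when $\chi(\s_1)^{p(Y)}=-1$, and in $\gen{\s_2}$ exactly when $\chi(\s_2)^{q(Y)}=-1$. In the latter case $q(Y)$ is odd and $v=v(Y)$, which is even because $4$ divides $|Y|$. Otherwise $v=2v(Y)$. So the requirement in (S3) says precisely that $v$ is square-free and $\gen{\s_1}\cap\gen{\s_2}=1$.

In (S4), let the matrix $M$ represent $u$. Then $M$ and $gM$ have trace $0$ and equal determinants, so $(gu)^2=(gM)^2M^{-2}=1$. The natural map $X\to Y$ has kernel of order $4$. The derived subgroup of $\gen{\rho_0,gu,\rho_2}$ lies in $\SL_2(b)$ and maps onto $\PSL_2(b)$, so it equals $\SL_2(b)$, and the triple generates $X$. Since $v(Y)$ is odd, $4$ divides $q(Y)$. Thus $\s_2^{q(Y)/2}$ lies in $\SL_2(b)$ and maps to an involution, which gives $\s_2^{q(Y)}=-I$. Hence $v(X)=2v(Y)$, and $\gen{\s_1}\cap\gen{\s_2}\leq\gen{\s_1}\cap\gen{-I}=1$. Finally, in (S2)--(S4) the kernel of $X\to Y$ is a $2$-group, so $O(X)=1$. This proves (a) and (b).

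In any marked group, if $w=z\rho_1$, then $\rho_0$ commutes with $w\rho_2=z\s_2$. Squaring gives
\begin{equation}\label{eq:commute}
w=z\rho_1\quad\Longrightarrow\quad \rho_0\s_2^2=\s_2^2\rho_0.
\end{equation}
In $Y$ this would make $\gen{\s_2^2}$ normal, hence trivial, and then $\rho_2$ would be central. This proves (c).

For (d) we need only examine $Y=S_4$. Here $4$ divides $|H|$, and $H$ is non-abelian since $\rho_2$ is not central. So $|H|=8$. In the quotient $S_3$, the image of $\rho_0$ lies outside the image of $H$ and commutes with the image of $\rho_2$. The latter is therefore trivial, and the quotient is $D^\alpha_3$. Up to conjugacy the marking must be $((1\,2),(2\,3),(1\,2)(3\,4))$, which gives the hemi-octahedron.
\end{proof}

\subsection{Mixing the families}

Let $X$ be a proper marked group, let $\ell,m,n$ be odd positive integers, and let $k$ and $t$ be as in the definition of $T(k,t)$. We will study the mix
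\begin{equation}\label{eq:mix}
G=X\mix D^\alpha_\ell\mix D^\beta_m\mix D^\gamma_n\mix T(k,t)
\end{equation}
under the following two conditions.
\begin{itemize}
\item[(C1)] $X$ has the character $\alpha$ if $\ell>1$, the character $\beta$ if $m>1$, and the character $\gamma$ if $n>1$.
\item[(C2)] For each prime $b$ dividing $k$, if $\omega_b(t)=2^s\omega'$ with $\omega'$ odd, then $X$ covers $K_s$ and $\omega'$ divides $\ell$.
\end{itemize}
Under these conditions, the orders of $\s_1$ and $\s_2$ in $G$ are
\begin{equation}\label{eq:type}
p=\lcm(p(X),\ell,m),\qquad q=\lcm(q(X),m,n,k).
\end{equation}
In particular $p/p(X)$ and $q/q(X)$ are odd, so the elements $w$ and $z$ of $G$, when defined, map to those of $X$.

\begin{lemma}\label{lem:relations}
Suppose that \textup{(C1)} and \textup{(C2)} hold and that $p$ and $q$ are even.
\begin{enumerate}
\item The relation $w=z$ holds in $G$ if and only if it holds in $X$.
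\item The relation $w=z\rho_1$ holds in $G$ if and only if it holds in $X$ and $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a non-trivial dihedral factor $D^\chi$ of~\eqref{eq:mix}, the images of $w$ and $z$ lie in $\gen{\rho_1}$. The character $\chi$ is faithful on this subgroup and is a character of $X$. So if either relation holds in $X$, it holds in the dihedral factors.

Now consider a factor $T(b,t)$. If $w=z$ in $X$, then $w$ and $z$ have the same image in $K_s$, and this image is trivial. The kernel of $T(b,t)\to K_s$ has odd order, so $w$ and $z$ are trivial in $T(b,t)$. On the other hand, $w=z\rho_1$ fails in $G$ when $k>1$, by~\eqref{eq:commute}, because $\rho_0$ does not commute with translation by $(2,0)$.
\end{proof}

\section{Polyhedra with a square-free number of vertices}\label{sec:squarefree}

As in~\cite{DTL,LT}, we will pass to the quotient $G/O(G)$. We first show how to recover $G$ from this quotient, and then we identify the quotient. Both steps use the following restrictions.

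\begin{lemma}\label{lem:sylow}
Let $G$ be a marked group with $v$ square-free.
\begin{enumerate}
\item Every quotient of a normal subgroup of $G$ has a cyclic subgroup of index dividing $2v$.
\item Every section of $G$ that is a $2$-group has a cyclic or dihedral subgroup of index at most $2$. In particular, it is generated by at most three elements.
\item For $b$ odd, a Sylow $b$-subgroup of $G$ is abelian and has a cyclic subgroup of index at most $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is normal, then $[M:M\cap H]=[MH:H]$ divides $v$, which gives (a). For each prime $b$, a Sylow $b$-subgroup of $H$ has index at most $b$ in one of $G$. This gives (b), since the property passes to subgroups and quotients. It also shows that the odd Sylow subgroups are metacyclic. As $G$ is generated by involutions, it has no quotient of odd prime order, so (c) follows from (F1).
\end{proof}

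\subsection{The odd primes}

\begin{proposition}\label{prop:decomp}
Let $G$ be a proper marked group with $v$ square-free, and let $X=G/O(G)$. Let $\ell$, $m$ and $n$ be the largest odd integers such that $G$ covers $D^\alpha_\ell$, $D^\beta_m$ and $D^\gamma_n$. Then $G$ has the form~\eqref{eq:mix} for some $k$ and $t$, and \textup{(C1)} and \textup{(C2)} hold.
\end{proposition}

\begin{proof}
Let $R$ be the last term of the derived series of $G$. We first show that $R\cap O(G)=1$. By Lemma~\ref{lem:sylow}(c), each chief factor of $G$ inside $O(G)$ is $\F_b$ or $\F_b^2$ for some odd $b$. On such a factor $\rho_0$ and $\rho_2$ are simultaneously diagonalizable, so modulo $\pm I$ they generate a group of order at most $2$. Modulo $\pm I$, the induced group is therefore cyclic or dihedral. So the induced group is solvable, and $R$ acts trivially. A group of automorphisms that acts trivially on the factors of a normal series is nilpotent, and $R$ is perfect, so $R$ centralizes $O(G)$. Thus $R\cap O(G)\leq Z(R)\cap R'$, and (F2) shows that $R\cap O(G)=1$.

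Put $S=G/R$ and $G_b=S/O_{b'}(S)$. If an element of $O(G)$ is trivial in $G_b$ for every odd $b$, then it is trivial in $S$, and so it is trivial. Hence $G$ is the mix of $X$ and the groups $G_b$ with $b$ odd.

Fix such a $b$. By (F3), the abelian Sylow $b$-subgroup $P$ of $G_b$ is normal and self-centralizing. So $G_b=P\rtimes K$, where $K$ is a $b'$-group acting faithfully. By (F4) and Maschke's Theorem, either $P$ is a direct product of $K$-invariant cyclic groups $P_i\neq1$, or $P=\F_b^2$ is irreducible.

In the first case, $G_b$ is the mix of its quotients $P_i\rtimes K/C_K(P_i)$. Such a quotient is generated by involutions and $K/C_K(P_i)$ is cyclic, so the quotient is dihedral. It is therefore covered by $D^\alpha_\ell$, $D^\beta_m$ or $D^\gamma_n$.

In the second case, view $G_b$ as a transitive group of affine maps of $P$. Since $b^2$ does not divide $v$, the subgroup $L=H\cap P$ is non-trivial. It lies in $\gen{\s_2}$, so it is a line that is negated by the linear parts of $\rho_1$ and $\rho_2$. If $L$ were the whole $(-1)$-eigenspace of $\rho_2$, then $\rho_0$ would preserve it, contrary to irreducibility. So $\rho_2$ has linear part $-I$, and the linear parts of $\rho_0$ and $\rho_1$ are reflections with no common eigenvector.

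Take the unique fixed point of $\rho_2$ as the origin. It is fixed by $\rho_0$, so $e=\rho_1(0)$ is non-zero, and the linear part of $\rho_1$ negates $e$. In the basis $e,\rho_0e$, the generators have the form~\eqref{eq:T}, with $t\neq\pm2$ by irreducibility. Thus $G_b=T(b,t)$.

Let $k$ be the product of the primes for which the second case occurs, and combine the values of $t$ by the Chinese Remainder Theorem. Then $G$ has the form~\eqref{eq:mix}. Every $2$-group covered by $G$ is covered by $X$. This gives (C1) and, with~\eqref{eq:linear}, also (C2).
\end{proof}

\subsection{Identifying the seed}

\begin{lemma}\label{lem:E}
Let $X$ be a marked group, not a $2$-group, with $O(X)=1$ and $v(X)$ square-free. Then $X$ has a normal subgroup $E$ isomorphic to $\PSL_2(b)$ or $\SL_2(b)$ with $b\geq3$, or to $A_7$, $2.A_7$ or $J_1$.
\end{lemma}

\begin{proof}
First suppose that $X$ has a component $E$, and put $L=E/Z(E)$. Two components would give a section $\Z_2^4$, contrary to Lemma~\ref{lem:sylow}(b). So $E$ is normal, and $L$ is one of the groups in Theorem~\ref{thm:GH}. If $L$ is of Lie type in odd characteristic $b$, then Lemma~\ref{lem:sylow}(c) forces $L$ to be $\PSL_2(b)$ or $\PSL_2(b^2)$.

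By Lemma~\ref{lem:sylow}(a), the groups $\PSL_2(b^2)$, $\PSL_2(8)$, $\PSL_2(16)$ and $M_{11}$ would need elements of order $2b$, $6$, $4$ and $12$ respectively, and they have none. Apart from $A_7$ and $J_1$, the other groups named in Theorem~\ref{thm:GH} have order divisible by $64$. They would need an element of order $16$, and again they have none. So $L$ is $\PSL_2(b)$, $A_7$ or $J_1$. Since $Z(E)$ is a $2$-group, the Schur multipliers of these groups give the result.

Now suppose that $X$ has no component. Then $Q=O_2(X)$ contains its centralizer, so $X/Q$ acts faithfully on $Q/\Phi(Q)$ and embeds in $\GL_3(2)$. The group $X/Q$ is non-trivial, is generated by involutions, and has no non-trivial normal $2$-subgroup. So it is $S_3$ or $\GL_3(2)$. In the latter case a Sylow $2$-subgroup of $X/\Phi(Q)$ has order $64$ and exponent at most $8$, contrary to Lemma~\ref{lem:sylow}(b). Hence $X/Q\cong S_3$.

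Let $\theta\in X$ have order $3$, and put $Q_0=[Q,\theta]\neq1$. Then $E=Q_0\gen\theta=O^2(X)$ is normal. Since $[Q_0,\theta]=Q_0$, the element $\theta$ fixes no non-trivial element of $Q_0/\Phi(Q_0)$. This quotient has order at most $8$, so it has order $4$, and $\theta$ permutes the three maximal subgroups of $Q_0$ transitively. By Lemma~\ref{lem:sylow}(b), these are all cyclic or all dihedral. If they were dihedral, then $Q_0$ would be generated by involutions, hence by two involutions, and so it would have a cyclic maximal subgroup. So they are cyclic. The only $2$-groups with a cyclic maximal subgroup and an automorphism of order $3$ are $\Z_2^2$ and $Q_8$. Thus $E$ is $\PSL_2(3)$ or $\SL_2(3)$.
\end{proof}

\begin{proposition}\label{prop:seed}
If $G$ is polyhedral with $v$ square-free, then $X=G/O(G)$ is a seed.
\end{proposition}

\begin{proof}
The group $X$ is proper and $v(X)$ is square-free. Write $G$ as in Proposition~\ref{prop:decomp}. In $X$, the cyclic normal subgroup $\gen{\s_1}\cap\gen{\s_2}$ is a $2$-group. If it were non-trivial, then $w=z$ would hold in $X$, and so in $G$ by Lemma~\ref{lem:relations}. Hence $\gen{\s_1}\cap\gen{\s_2}=1$ in $X$. For the rest of the proof we compute in $X$.

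Suppose that $X$ is a $2$-group with $v(X)=1$. Then $\rho_0$ lies in the centralizer of $\rho_2$ in $H$, so $q(X)$ is even and $\rho_0$ is $z\rho_2$ or $z$. In the first case $\s_1^2=\s_2^{-2}$, so $q(X)=2$ and $X=K_0$. In the second case $w=\s_1=z\rho_1$. This relation fails in $G$, so $k>1$ by Lemma~\ref{lem:relations}, and $X$ has the character $\alpha$ by (C2). Then $\rho_0=z$ is not a square, so $q(X)=2$ and $X=K_1$.

Suppose that $X$ is a $2$-group with $v(X)=2$, so that $H$ is normal. If $\rho_0\s_2\rho_0=\s_2^j$ for some $j$, then $\s_1^2=\s_2^{j-1}$. This element must be trivial, so $X=[2,q(X)]$. Otherwise $H$ is a four-group and $\rho_0\rho_1\rho_0=\rho_1\rho_2$, so $X=K_2$.

Finally, suppose that $X$ is not a $2$-group. Take $E$ from Lemma~\ref{lem:E}, and put $Z=Z(E)$ and $C=C_X(E)$. Then $X/Z$ contains $E/Z\times C/Z$, and $E/Z$ contains a four-group. Lemma~\ref{lem:sylow}(b) excludes $\Z_2^4$ and $\Z_2^2\times\Z_4$, so $4$ does not divide $[C:Z]$. Thus $C$ has a normal $2$-complement, which is trivial because $O(X)=1$. Hence $[C:Z]\leq2$.

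The group $Y=X/C$ lies between $E/Z$ and its automorphism group. It is not $A_4$, which is not generated by involutions. Nor is it $A_7$. Indeed, the at most six transpositions in a marking of $A_7$ would have to form a tree on seven points, and then the commuting involutions $\rho_0$ and $\rho_2$ would need disjoint supports of size $4$. So $Y$ is as in (S2). Moreover $[X:EC]\leq2$, so $X/E$ is elementary abelian of order at most $4$. If $C\neq Z$, we can choose a character $\chi$ of $X/E$ that is non-trivial on $C$, and then
\begin{equation}\label{eq:XZ}
X/Z=Y\mix\chi\cong Y\times\Z_2.
\end{equation}
In that case $Y$ is not $S_7$ or $J_1$, since these contain $\Z_2^3$. So if $Z=1$, then either $X=Y$, or $X$ is as in (S3) by the proof of Lemma~\ref{lem:seeds}.

Let $Z\neq1$. The only involution of $E$ lies in $Z$, and $Y$ is proper, so $\rho_1\notin E$ and $U=\gen{\rho_0,\rho_2}$ meets $E$ trivially. Therefore $X=E\rtimes U$ and $[X:EC]=[C:Z]=2$. It follows that $Y=\PGL_2(b)$ and $E=\SL_2(b)$. Since $8$ divides $|Y|$, the number $q(Y)$ is even. So $v(X/Z)=2v(Y)$ by~\eqref{eq:XZ}, and $v(Y)$ is odd.

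Write $\rho_1=gu$ with $g\in E$ and $1\neq u\in U$. If $u=\rho_2$, then $\gen{\s_2}$ maps to a subgroup of odd index in $\PSL_2(b)$. This is impossible, because the Sylow $2$-subgroups of that group are not cyclic. So $u\in\{\rho_0,\rho_0\rho_2\}$. As in Lemma~\ref{lem:seeds} we have $-I\in\gen{\s_2}$, so $-I\notin\gen{\s_1}$ and $X$ is as in (S4).
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:main}
Consider the tuples $(X,\ell,m,n,k,t)$ in which $X$ is a seed, taken up to isomorphism, $\ell,m,n,k$ are odd positive integers, $k$ is square-free, and $t\in\Z_k$ is such that $t^2-4$ is a unit. Define $p$ and $q$ by~\eqref{eq:type}, and put
\begin{equation}\label{eq:v}
v=v(X)\cdot\frac{\ell}{\eps(X)}\cdot k\cdot\frac{q(X)\,mnk}{q}.
\end{equation}
Call a tuple admissible if it satisfies \textup{(C1)}, \textup{(C2)} and the following.
\begin{itemize}
\item[\textup{(C3)}] $\eps(X)$ divides $\ell$, and $v$ is square-free.
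\item[\textup{(C4)}] $p,q\geq2$; $m$ divides $\lcm(p(X),q(X),\ell,n,k)$; and $k>1$ if $X$ is $K_1$ or $K_2$.
\end{itemize}
For each admissible tuple, the mix
\[ X\mix D^\alpha_\ell\mix D^\beta_m\mix D^\gamma_n\mix T(k,t) \]
is the group of a regular polyhedron of type $\{p,q\}$ with $v$ vertices. Every finite regular polyhedron with a square-free number of vertices arises from exactly one admissible tuple.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:decomp} and~\ref{prop:seed} and Lemma~\ref{lem:seeds}(d), the group of every such polyhedron comes from a tuple that satisfies (C1) and (C2) and has $\eps(X)\mid\ell$. Fix any tuple with these three properties, and let $G$ be its mix. It suffices to show that $v(G)$ is given by~\eqref{eq:v}, that $G$ determines the tuple, and that $G$ is polyhedral exactly when (C4) holds.

\emph{The number of vertices.} Let $G_1=X\mix D^\alpha_\ell\mix D^\beta_m\mix D^\gamma_n$. By (C1), the kernel of $G_1\to X$ is an invariant subgroup of $\Z_\ell\times\Z_m\times\Z_n$. These three factors have odd order and are acted on through distinct characters, so the kernel is the product of its projections. By Lemmas~\ref{lem:dihmix} and~\ref{lem:seeds}(d), the projections have orders $\ell/\eps(X)$, $m$ and $n$. In particular, the chief factors of odd order in $G_1$ are cyclic.

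For each $b$ dividing $k$, it follows that $G_1$ does not cover $T(b,t)$. It does cover $T(b,t)/\F_b^2$, by (C2) and~\eqref{eq:linear}. So the kernel of $G\to G_1$ is $\prod_{b\mid k}\F_b^2$, and
\[ |G|=|X|\,\ell mnk^2/\eps(X). \]
Dividing by $2q$ gives~\eqref{eq:v}.

\emph{Uniqueness.} The kernel of $G\to X$ has odd order and $O(X)=1$, so $X=G/O(G)$. In a chief series of $G$, consider the factors of odd prime order on which $G$ acts through $\alpha$. The product of their orders is $\ell$, and in the same way $\beta$ and $\gamma$ give $m$ and $n$. An odd prime $b$ divides $k$ exactly when there is a chief factor of order $b^2$, and the trace of $\s_1$ on that factor is $t$ modulo $b$.

\emph{The intersection condition.} We determine when $\gen{\s_1}\cap H$ has a subgroup $B$ of prime order $b$. If $b$ is odd, then $B=\gen{\s_1^{p/b}}=\gen{\s_2^{q/b}}$, so $B$ is normal and $G$ acts on it through $\beta$. No factor of the mix other than $D^\beta_m$ has a chief factor of this kind, so $B$ is trivial in all the other factors. Thus $p(X)$ and $\ell$ divide $p/b$, while $q(X)$, $n$ and $k$ divide $q/b$. By~\eqref{eq:type}, the prime $b$ divides $m$ to a higher power than it divides $\lcm(p(X),q(X),\ell,n,k)$. Conversely, for a prime $b$ with this property, $\s_1^{p/b}$ and $\s_2^{q/b}$ are trivial in the other factors and generate the same subgroup of order $b$ in $D^\beta_m$. So the divisibility in (C4) says exactly that no odd $b$ occurs.

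If $b=2$, then $B=\gen w$. The involution $w$ commutes with $\rho_1$ and differs from it. So $w\in H$ if and only if $q$ is even and $w$ is $z$ or $z\rho_1$. By Lemmas~\ref{lem:seeds} and~\ref{lem:relations}, this happens exactly when $k=1$ and $X$ is $K_1$ or $K_2$.
\end{proof}

For example, the tuple $(K_2,1,1,1,b,0)$ gives $T(b,0)$, the non-flat polyhedron with $2b$ vertices from~\cite[Thm.~5.6]{CM}. For odd $v$ the list is short.

\begin{corollary}\label{cor:odd}
Let $v\geq3$ be odd and square-free. The groups of the finite regular polyhedra with $v$ vertices are the following.
\begin{enumerate}
\item $K_0\mix D^\alpha_\ell\mix D^\beta_m\mix T(k,t)$, of type $\{\ell,2km\}$. Here $v=k\ell$, $m$ divides $\ell$, and $\omega_b(t)$ divides $\ell$ for each $b\mid k$.
\item $K_1\mix D^\alpha_\ell\mix D^\gamma_n\mix T(k,t)$, of type $\{2\ell,2kn\}$. Here $v=k\ell$, $k>1$, $n$ is coprime to $2k$, and $\omega_b(t)$ is an even divisor of $2\ell$ for each $b\mid k$.
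\item $Y\mix D^\alpha_\ell$, where $Y$ is a marked $\PSL_2(b)$ or $\PGL_2(b)$ from \textup{(S2)}. Here $\eps(Y)$ divides $\ell$, $v=v(Y)\ell/\eps(Y)$, and $\ell=1$ unless $\alpha$ is a character of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:seeds}(b) gives the possible seeds. For $K_0$, condition (C1) forces $n=1$, and then $v=\ell k\gcd(m,k)$. For $K_1$ it forces $m=1$, and then $v=\ell k\gcd(n,k)$. The remaining conditions now reduce to (a) and (b).

If $X=Y$ is projective with $v(Y)$ odd, then $\s_2$ lies in no subgroup of index $2$, as in the proof of Proposition~\ref{prop:seed}. So neither $\beta$ nor $\gamma$ is a character of $Y$. Also $Y$ covers no $K_s$. Hence $m=n=k=1$.
\end{proof}

It remains to account for the infinite polyhedra.

\begin{corollary}\label{cor:infinite}
For square-free $v$, the groups of the infinite regular polyhedra with $v$ vertices are $[2,\infty]\mix D^\alpha_\ell\mix D^\beta_m$, where $2\ell m=v$. These are flat of type $\{v,\infty\}$. In particular, there are none when $v$ is odd.
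\end{corollary}

\begin{proof}
Let $G$ be the group of such a polyhedron, and apply Theorem~\ref{thm:main} to the quotients $G_i=G/\gen{\s_2^{i!\,j}}$ of Lemma~\ref{lem:infinite}. For large $i$ the seed has a cyclic normal subgroup of order $8$, so it has the form $[2,2^s]$. The parameters $\ell$, $m$ and $k$ are at most $v$, so we may pass to a subsequence on which they are constant. Since $q(G_i)=i!\,j$, the parameter $n$ is eventually divisible by $mk$. Then~\eqref{eq:v} reads $v=2\ell mk^2$, so $k=1$ and $G_i=[2,i!\,j]\mix D^\alpha_\ell\mix D^\beta_m$. A relation holds in $G$ exactly when it holds in all these $G_i$, so $G$ is as stated.

Conversely, the stated group covers the polyhedral group with seed $[2,2]$ and parameters $\ell$, $m$, $n=m$, $k=1$. Both have $p=v$, so the quotient criterion applies. The kernel of the map onto $[2,\infty]$ has order $\ell m$, as in the proof of Theorem~\ref{thm:main}, and it meets $H$ trivially. So there are $2\ell m$ vertices.
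\end{proof}

\section{Polyhedra with a prime squared number of vertices}\label{sec:square}

The regular polyhedra with $4$ vertices are listed in~\cite[Sec.~5]{CM}, so let $b$ be odd. By~\cite[Sec.~6.1]{CM}, the flat regular polyhedra with $b^2$ vertices consist of one of each type $\{b^2,2\}$, $\{b^2,2b\}$ and $\{b^2,2b^2\}$, and one of type $\{9,4\}$ when $b=3$. We now find the non-flat ones.

\subsection{Construction}

Choose $t\in\F_b$ such that $\omega=\omega_b(t)$ is even; the value $t=-2$ is now allowed. Choose an odd positive integer $d$, and let $H=\gen{\rho_1,\rho_2}$ be dihedral of order $2\omega d$. Let $H$ act on $V=\F_b^2$, with standard basis $e,e'$, by
\begin{equation}\label{eq:action}
\rho_1e=e',\qquad \rho_1e'=e,\qquad \rho_2e=e,\qquad \rho_2e'=te-e'.
\end{equation}
The kernel of this action is $N=\gen{\s_2^\omega}$, and $z$ acts as $-I$. Finally, choose $\nu\in N$ with $\nu^b=1$. There are $b$ choices if $b$ divides $d$, and one otherwise. Define a product on the set $V\times H$ by
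\begin{equation}\label{eq:product}
(x,h)(y,h')=\bigl(x+hy,\ \nu^{\det(x,hy)}hh'\bigr).
\end{equation}
This gives a group, because $\nu$ acts trivially on $V$ and $h\nu h^{-1}=\nu^{\det h}$. Write $\tilde x=(x,1)$ and identify $h$ with $(0,h)$. We obtain two proper marked groups with $v=b^2$:
\[ M^-(t,d,\nu)\ \text{ with }\rho_0=\tilde ez,\qquad\quad M^+(t,d,\nu)\ \text{ with }\rho_0=\tilde ez\rho_2. \]

Different parameters give non-isomorphic marked groups. Indeed, $\beta$ is a character of $M^+$ but not of $M^-$, so the marking determines the sign. It then determines $\tilde e$ and $\tilde e'=\rho_1\tilde e\rho_1$. The commutator of these two elements is $\nu^2$, the relation $\rho_2\tilde e'\rho_2\tilde e'\in\tilde e^{\,t}H$ determines $t$, and $d=q/\omega$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|l|}\hline
Group & Type & Orientable & Parameters\\ \hline
$M^-(t,d,\nu)$ & $\{2b,\ d\,\omega_b(t)\}$ & N & every $t$, $d$ and $\nu$\\ \hline
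$M^+(t,1,1)$ & $\{\omega_b(-t),\ \omega_b(t)\}$ & Y & every $t$\\ \hline
$M^+(t,b,\nu)$ & $\{\omega_b(-t),\ b\,\omega_b(t)\}$ & Y & $t\neq-2$ or $b=3$;\\
&&& $\nu$ the unique solution of~\eqref{eq:nu}\\ \hline
\end{tabular}
\caption{The non-flat regular polyhedra with $b^2$ vertices, for $b$ odd. In each row $\omega_b(t)$ is even.}\label{tab:square}
\end{center}
\end{table}

\begin{lemma}\label{lem:Mpoly}
The polyhedral groups among the $M^\pm(t,d,\nu)$ are exactly those in Table~\textup{\ref{tab:square}}. None of them is flat.
\end{lemma}

\begin{proof}
In $M^-$ we have $\s_1=\tilde ez\rho_1$ and $\s_1^2=(e-e',\nu^{-1})$, which has order $b$. The $V$-components of $\s_1^{2j}$ and $\s_1^{2j+1}$ are $j(e-e')$ and $j(e-e')+e$. So $p=2b$ and $\gen{\s_1}\cap H=1$.

In $M^+$ we have $\s_1=\tilde eg$, where $g=z\s_2^{-1}$. On $V$, the element $g$ has determinant $1$, trace $-t$ and order $r=\omega_b(-t)$, and $\det(e,ge)=1$. The $V$-component of $\s_1^j$ is
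\[ x_j=(1+g+\dots+g^{j-1})e. \]
Since $e,ge$ is a basis, $x_j=0$ if and only if $1+g+\dots+g^{j-1}$ vanishes on $V$, and this forces $r\mid j$. Conversely $x_r=0$. If $t\neq-2$, this holds because $g-1$ is invertible. If $t=-2$, it holds because $r=b$ and the sum is $(g-1)^{b-1}=0$. So $M^+$ is polyhedral if and only if $\s_1^r=1$. By~\eqref{eq:product}, this means that
\begin{equation}\label{eq:nu}
\nu^{A}g^r=1,\qquad\text{where}\quad A=\sum_{j=0}^{r-1}\det(x_j,x_{j+1})\in\F_b.
\end{equation}
Now $N\leq\gen{\s_2^2}\leq\gen g$, so $g^r$ generates $N$. Thus~\eqref{eq:nu} holds when $d=1$. When $d>1$, it has a solution $\nu$ exactly when $d=b$ and $A\neq0$, and the solution is then unique.

If $t\neq-2$, put $f=(g-1)^{-1}e$, so that $x_j=g^jf-f$. The cross terms in $A$ cancel, leaving
\[ A=r\det(f,gf)=\frac{r}{\det(g-1)}=\frac r{t+2}. \]
This is non-zero because $r$ divides $b\pm1$. If $t=-2$, then $\det(g^ie,g^je)=j-i$, so
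\[ A=\sum_{0\leq i<j<b}(j-i)=\frac{b^3-b}6. \]
This is non-zero modulo $b$ only for $b=3$. In all cases $p\leq2b<b^2$.
\end{proof}

\subsection{Classification}

The polyhedra with $d=1$ have simple edge graphs, so they are among the maps of~\cite{DKN,DK}; the primitive ones also appear in~\cite{JM}. We give a short derivation in the form we need.

\begin{lemma}\label{lem:faithful}
A non-flat vertex-faithful polyhedral group $G$ with $v=b^2$ is one of the groups $M^\pm(t,1,1)$.
\end{lemma}

\begin{proof}
By~\cite[Table~1]{CM} there are exactly four vertex-faithful regular polyhedra with $9$ vertices, and $t=0,1$ provides four. So let $b\geq5$. By~\cite[Thm.~1.4]{DTL}, the group of a regular map whose number of vertices is a power of a prime $b\geq5$ has a normal Sylow $b$-subgroup. Call it $P$, so that $G=PH$. Since $4$ divides $|G|$, the number $q$ is even, and $q\neq2$ because $G$ is not flat. By Proposition~\ref{prop:CM}, $q<b^2$. So $B=P\cap H$ has order $1$ or $b$.

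If $B=1$, put $V=P$. Otherwise $|P|=b^3$. In that case $B$ is normalized by $H$ but is not normal in $G$, so $P$ is non-abelian and $B\neq Z(P)$. By Maschke's Theorem, the image of $B$ in $P/Z(P)$ has a $G$-invariant complement, and we let $V$ be its preimage. In both cases $G=V\rtimes H$, and $H$ acts faithfully on $V$. As $H$ is non-abelian, $V=\F_b^2$, the generators $\rho_1$ and $\rho_2$ act as reflections, and $z$ acts as $-I$.

The image of $\rho_0$ in $G/V\cong H$ is an involution that commutes with $\rho_2$ and differs from it. So $\rho_0$ is $ez$ or $ez\rho_2$, where $e\in V$ is fixed by $\rho_2$. The triple generates $G$, so $e$ and $e'=\rho_1e$ form a basis of $V$. In this basis the action has the form~\eqref{eq:action}.
\end{proof}

\begin{theorem}\label{thm:square}
For each odd prime $b$, Table~\textup{\ref{tab:square}} lists every non-flat regular polyhedron with $b^2$ vertices exactly once.
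\end{theorem}

\begin{proof}
Let $G$ be the group of such a polyhedron, and suppose first that $G$ is finite. By Proposition~\ref{prop:CM} and Lemma~\ref{lem:faithful}, we have $G/N=M^\pm(t,1,1)$, where $N=\gen{\s_2^\omega}$ and $\omega=\omega_b(t)$. Put $d=|N|$, and let $W$ be the preimage of $V$ in $G$. The group induced by $G$ on $N$ is abelian and generated by involutions, and $W/N$ has odd order, so $N$ is central in $W$. Hence $W$ is nilpotent, and its Sylow $b$-subgroup $P$ is normal in $G$.

Conjugation by $\s_2^{\omega/2}$ induces an automorphism $\zeta$ of $W$ of order $2$. It fixes $N$ pointwise, negates $V$, and commutes with the action of $H$. If $a\in P$ is a preimage of $x\in V$, then $a\zeta(a)\in N\cap P$. Replacing $a$ by $a\mu$, with $\mu\in N\cap P$, multiplies this element by $\mu^2$. So $x$ has a unique preimage $\tilde x\in P$ that is inverted by $\zeta$. By uniqueness, $h\tilde xh^{-1}=\widetilde{hx}$ for all $h\in H$.

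The commutator map of $W$ induces an alternating bilinear map $V\times V\to N$. So there is a $\nu\in N$ with $\nu^b=1$ such that
\[ \tilde x\tilde y\,\zeta(\tilde x\tilde y)=\tilde x\tilde y\tilde x^{-1}\tilde y^{-1}=\nu^{2\det(x,y)}. \]
By uniqueness again, $\tilde x\tilde y=\widetilde{x+y}\;\nu^{\det(x,y)}$. Each element of $G$ has a unique expression $\tilde xh$, and we have shown that these multiply as in~\eqref{eq:product}.

According to the sign, either $\rho_0$ or $\rho_0\rho_2$ equals $\tilde e\s_2^j$ for some $j\equiv\omega/2\pmod\omega$. The square of this element is $\s_2^{2j}$, so $\s_2^j=z=\s_2^{\omega d/2}$. Thus $d$ is odd and $G=M^\pm(t,d,\nu)$, and Lemma~\ref{lem:Mpoly} applies.

In particular, the power of $2$ that divides $q=\omega d$ is bounded. Lemma~\ref{lem:infinite} therefore rules out infinite examples.
\end{proof}

\section{Polyhedra with any given number of vertices}\label{sec:flat}

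We can now decide, for every $v$, whether a non-flat regular polyhedron with $v$ vertices exists. We need one more construction.

\begin{lemma}\label{lem:multiply}
Let $G$ be a non-flat polyhedral group with the character $\alpha$, and let $j$ be odd. Then there is a non-flat polyhedral group $G_1$ with $q(G_1)=q(G)$ and $v(G_1)=jv(G)$.
\end{lemma}

\begin{proof}
Let $d$ be the largest odd integer such that $G$ covers $D^\alpha_d$, and put $G_1=G\mix D^\alpha_{jd}$. By Lemma~\ref{lem:dihmix}, $|G_1|=j|G|$. Since $\alpha(\s_2)=-1$, the number $q(G)$ is even, so $q(G_1)=q(G)$. Thus $v(G_1)=jv(G)$, and $G_1$ is polyhedral by the quotient criterion. Since $d$ divides $p(G)$, we have $p(G_1)\leq jp(G)<jv(G)$.
\end{proof}

\begin{theorem}\label{thm:flat}
For an integer $v\geq3$, the following are equivalent.
\begin{enumerate}
\item $v$ is square-free, and $b\not\equiv\pm1\pmod c$ for all primes $b$ and $c$ dividing $v$.
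\item Every regular polyhedron with $v$ vertices is flat.
\item No regular polyhedron with $v$ vertices is vertex-faithful.
\item There are only finitely many regular polyhedra with $v$ vertices.
\end{enumerate}
When these hold, there is one regular polyhedron with $v$ vertices of type $\{v,2m\}$ for each divisor $m$ of $v$. There are no others, except for the hemi-octahedron when $v=3$.
\end{theorem}

\begin{proof}
Assume (a). Then $v$ is odd, so by Corollary~\ref{cor:infinite} every regular polyhedron with $v$ vertices appears in Corollary~\ref{cor:odd}. In the first two families there, suppose that a prime $b$ divides $k$. Then $\omega_b(t)\geq3$ divides both $2\ell$ and $b\pm1$, so some prime factor of $\ell$ divides $b\pm1$, contrary to (a). Hence $k=1$, which leaves only the groups $K_0\mix D^\alpha_v\mix D^\beta_m$ with $m\mid v$.

In the third family, suppose that $b\geq5$. Since $q(Y)$ is even, it divides $(b\pm1)/2$ if $Y=\PSL_2(b)$, and $b\pm1$ if $Y=\PGL_2(b)$. So $v$ is a multiple of $b(b\mp1)/2$, contrary to (a). If $b=3$, then $3$ divides $v$. Every other prime is $\pm1$ modulo $3$, so $v=3$ and we have the hemi-octahedron.

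This proves the final assertion, and hence (b) and (d). Each of these groups covers $D^\alpha_v$, which has the same value of $v$ and hence the same action on vertices. So $\rho_2$ fixes every vertex, and (c) holds.

Now assume that (a) fails. By Proposition~\ref{prop:CM}, it suffices to find infinitely many regular polyhedra with $v$ vertices, at least one of them non-flat.

Suppose that $v$ is even. For each even $q$, the mix $[v,2]\mix[2,q]$ of Coxeter groups is polyhedral of type $\{v,q\}$, by the quotient criterion. Both factors cover $[2,2]$, so its order is at most $2vq$, and it has exactly $v$ vertices. For a non-flat example when $v=4$, take the tetrahedron. When $v\equiv2\pmod4$, take the polyhedron of type $\{4,v\}$ from~\cite[Cor.~3.2]{CM}. When $v=4j\geq8$, take $\{4,2j\}_4$, the dual of the Petrial of the toroidal map $\{4,4\}_{(j,j)}$. Its group has order $16j^2$ and covers $[4,2]$, so it is a polyhedron with $4j$ vertices.

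Suppose that $v$ is odd. Then $v$ has a divisor $v_0=b^2$, or a divisor $v_0=bc$ with $b\equiv\pm1\pmod c$. In the first case take the groups $M^-(-2,d,1)=V\rtimes H$. They have the character $\alpha$, because $z=\s_2^{bd}$ is an odd power of $\s_2$. In the second case take the groups of Corollary~\ref{cor:odd}(b) with $k=b$, $\ell=c$ and $\omega_b(t)=2c$. Either way we have non-flat polyhedral groups with $v_0$ vertices, with the character $\alpha$, and with infinitely many values of $q$. Lemma~\ref{lem:multiply} with $j=v/v_0$ completes the proof.
\end{proof}

The smallest composite numbers that satisfy these conditions are $35$, $65$, $77$ and $85$, and each admits exactly four regular polyhedra. The theorem also gives a converse to~\cite[Thm.~4.3]{CM}: for $v\geq3$, there are exactly two regular polyhedra with $v$ vertices if and only if $v$ is a prime greater than $3$.

\begin{thebibliography}{99}

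\bibitem{CPS} M.~Conder, P.~Poto\v{c}nik and J.~\v{S}ir\'a\v{n}, \emph{Regular hypermaps over projective linear groups}, J. Aust. Math. Soc. \textbf{85} (2008), 155--175.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CM} G.~Cunningham and M.~Mixer, \emph{Vertex-faithful regular polyhedra}, arXiv:2005.14252.

\bibitem{DK} S.-F. Du and J.~H. Kwak, \emph{Nonorientable regular embeddings of graphs of order $p^2$}, Discrete Math. \textbf{310} (2010), 1743--1751.

\bibitem{DKN} S.-F. Du, J.~H. Kwak and R.~Nedela, \emph{A classification of regular embeddings of graphs of order a product of two primes}, J. Algebraic Combin. \textbf{19} (2004), 123--141.

\bibitem{DTL} S.-F. Du, Y.~Tian and X.~Li, \emph{Orientably-regular $p$-maps and regular $p$-maps}, arXiv:2201.04305.

\bibitem{Gor} D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, 1980.

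\bibitem{GH} D.~Gorenstein and K.~Harada, \emph{Finite groups whose $2$-subgroups are generated by at most $4$ elements}, Mem. Amer. Math. Soc. \textbf{147} (1974).

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{JM} G.~A. Jones and M.~Ma\v{c}aj, \emph{Regular maps with primitive automorphism groups}, arXiv:2303.02493.

\bibitem{LT} X.~Li and Y.~Tian, \emph{Orientably-regular $\pi$-maps and regular $\pi$-maps}, arXiv:2209.07991.

\bibitem{ARP} P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{WD} F.~Wang and S.-F. Du, \emph{Nonorientable regular embeddings of graphs of order $pq$}, Sci. China Math. \textbf{54} (2011), 351--363.

\bibitem{Wilson} S.~E. Wilson, \emph{Parallel products in groups and maps}, J. Algebra \textbf{167} (1994), 539--546.

\end{thebibliography}

\end{document}
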